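\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Two-bridge knots are distinguished by every Dehn surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when Dehn surgeries on a pair of two-bridge knots give the same oriented 3-manifold.
Unless both are torus knots, the only coincidences form one explicit family of surgeries on double twist knots.
In particular, for every rational number $r$, distinct two-bridge knots have distinct $r$-surgeries.
Symmetry and thin position reduce the problem to double twist knots, whose surgeries we separate by finite type invariants, the Casson--Walker invariant and Heegaard Floer homology.
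\end{abstract}

\maketitle

\section{Introduction}

Write $K(r)$ for the oriented 3-manifold obtained by $r$-surgery on a knot $K \subset S^3$.
Gordon conjectured that $K \mapsto K(r)$ is never injective, and this was proved by Hayden, Piccirillo and Wakelin \cite{HPW}.
Here we show that on two-bridge knots it is always injective.
More generally, we solve the homeomorphism problem for Dehn surgeries on two-bridge knots.

There is one evident source of coincidences.
Let $K[x,y]$ be the double twist knot with fraction $1/(x-1/y)$, and let $\varepsilon(x) \in \{0,1\}$ be the parity of $x$.
The two-bridge link with continued fraction $[2,x,-2]$ has linking number $\pm2\varepsilon(x)$, and $-1/a$-surgery on one component turns the other into $K[x,2a]$; see \cite[Section 4]{BW}.
For nonzero integers $x,a,n$, let $M(x;a,n)$ be the result of $(-1/a,-1/n)$-surgery on this link.
The components of a two-bridge link can be interchanged by an isotopy, so
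\begin{equation}\label{eqExchange}
K[x,2a]\Bigl(4a\varepsilon(x)-\frac1n\Bigr) \;\cong\; M(x;a,n) \;\cong\; K[x,2n]\Bigl(4n\varepsilon(x)-\frac1a\Bigr).
\end{equation}
For instance, $5$-surgery on the figure-eight knot $K[3,2]$ is $-5$-surgery on $K[3,-2]$.

\begin{theorem}\label{ThmMain}
Let $K$ and $K'$ be two-bridge knots, not both torus knots, and let $r,r' \in \mathbb{Q}$.
Then $K(r) \cong K'(r')$ if and only if either $(K,r)=(K',r')$, or $(K,r)$ and $(K',r')$ are the two pairs in \eqref{eqExchange} for some nonzero integers $x,a,n$.
\end{theorem}

\begin{theorem}\label{ThmInjective}
Let $r \in \mathbb{Q}$. If $K$ and $K'$ are two-bridge knots with $K(r) \cong K'(r)$, then $K=K'$.
\end{theorem}

Pairs of torus knots are left out of Theorem~\ref{ThmMain} because they are already covered by Moser's work \cite{Moser} and the classification of Seifert fibered spaces.

\begin{remark}
The case $K'=K$ of Theorem~\ref{ThmMain} concerns purely cosmetic surgeries, and is due to Ichihara, Jong, Mattman and Saito \cite{IJMS}.
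It has since been extended to all knots with nontrivial Alexander polynomial \cite{DLM}, and a proof for all knots is announced in \cite{OpenAI}.
For $K' \ne K$, the closest earlier results allow $K'$ to be any knot but restrict $K$ or $r$.
They treat the trefoil and figure-eight knots \cite{OS19}, the knot $5_2$ \cite{BS}, zero surgery on Whitehead doubles \cite{MS}, and slopes that are large in terms of $K$ \cite{Lackenby, KS}.
Some restriction on $K'$ is necessary in Theorem~\ref{ThmInjective}, since no integer is a characterizing slope for the two-bridge knot $8_6$ \cite{BM}.
\end{remark}

The proof compares the symmetries that the surgered manifold inherits from $K$ and from $K'$.
We use Gabai's thin position \cite{Gabai87}, applied to Heegaard surfaces as in \cite{Rieck}.
We intersect with level spheres as Hatcher and Thurston do \cite{HT}, and compare two sweepouts in the manner of \cite{RS, Kobayashi, Li}.
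The use of Sylow subgroups of an isometry group is familiar from the study of branched covers; see \cite{Reni}.

We now fix conventions.
Two-bridge knots are nontrivial, a chiral knot is distinguished from its mirror image, and $\cong$ denotes orientation-preserving homeomorphism.
The exterior of $K$ is $E(K)$, and $r=p/q$ is in lowest terms with $q>0$.
Our signs are those of \cite{BW}.
Thus $K[x,y]=K[y,x]$ has mirror image $K[-x,-y]$, the knot $K[2,2]$ is the left-handed trefoil, and $K[\pm1,y]$ is the torus knot $T(2,y\mp1)$.
We call a pair $(K,r)$ \emph{special} if it has the form $(K[x,2a],\,4a\varepsilon(x)-1/n)$.

We shall use the following form of a theorem of Brittenham and Wu.

\begin{lemma}\label{LemBW}
Let $K$ be a hyperbolic two-bridge knot.
\begin{enumerate}
\item A slope $b$ is toroidal if and only if $(K,b)=(K[x,2a],4a\varepsilon(x))$ for some $x,a$.
In particular, $(K,r)$ is special if $r$ has distance one from a toroidal slope.
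\item The other non-hyperbolic surgeries are the small Seifert fibered spaces $K[2n,-2](j)$, with $j=1,2,3$ and $n \neq 0,-1$, and their mirror images.
If $b-2$ and $b+2$ are both toroidal slopes, then $K(b)$ is one of these.
\item If $b$ is the boundary slope of an incompressible punctured torus, a once-punctured torus or a once-punctured Klein bottle in $E(K)$, then $b$ is toroidal.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are \cite[Theorem 1.1 and Remark 6.3]{BW}.
Incompressible punctured tori are treated in the proof of \cite[Lemma 2.2]{BW}, and a once-punctured torus with essential boundary is incompressible because $K$ is nontrivial.
If $K(b)$ contains a Klein bottle, then it is not hyperbolic, and its first homology is infinite or has order divisible by $4$.
So $b$ is toroidal by (2).
\end{proof}

\section{Hyperbolic surgeries}

This section proves the following, in three steps.

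\begin{proposition}\label{PropHyp}
Suppose that $K(r) \cong K'(r')$ is hyperbolic and that $(K,r)$ is not special. Then $(K,r)=(K',r')$.
\end{proposition}

Throughout the section, the two-bridge knots $K$ and $K'$ are hyperbolic.

\subsection{Symmetric Heegaard splittings}

Put $K$ in two-bridge position.
The group $V=\mathbb{Z}/2 \times \mathbb{Z}/2$ acts on $(S^3,K)$, preserving each level sphere and acting by rotations on the upper and lower balls; see \cite[Section 2.4]{RW}.
Two of its involutions are strong inversions $\tau_+$ and $\tau_-$, whose axes contain the upper and the lower tunnel respectively.
The third, $h$, has an unknotted axis $A$ which misses $K$ and meets each level sphere twice.
Both $K/h$ and $A/h$ are unknots in $S^3/h=S^3$.

On $\partial E(K)$ the involution $h$ is translation by half a longitude.
The action of $V$ extends to $K(r)$, and $K(r)/h$ is the result of $r/2$-surgery on $K/h$.
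Let $\gamma \subset K(r)$ be the core of the surgery solid torus.
Then $\Fix(h)=A$ if $p$ is odd, and $\Fix(h)=A \cup \gamma$ if $p$ is even.

Call a genus two handlebody $W$ with a $V$-action \emph{standard} if it is obtained from a ball, on which $V$ acts by rotations, by attaching two 1-handles that are each reversed by one involution and are interchanged by the other two.
The first involution is hyperelliptic.
The quotient $W/V$ is a ball whose singular set is a tripod together with a trivial arc, separated by a disk.
The sphere $S=\partial W/V$ has five marked points.
Three, called \emph{black}, come from the hyperelliptic involution, and the other two are called \emph{white}.

An \emph{arc} in $S$ joins two distinct marked points and avoids the others.
We realize arcs as geodesics for a complete hyperbolic metric on the complement of the marked points, so that they are in minimal position.
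An arc with two black ends lifts to two non-separating curves in $\partial W$.
An arc with ends of different colors lifts to one non-separating curve, and an arc with two white ends lifts to a separating curve.

The boundaries of the cocores of the two handles project to an arc with black ends, the \emph{shadow} of $W$.
Any arc disjoint from the shadow lifts to the boundary of a disk in $W$.
If $g \in V$ is a non-hyperelliptic involution, then $W/g$ is a solid torus in which the branch set is a trivial arc.
Up to isotopy there is just one meridian disk missing that arc, and its boundary is the preimage of the shadow.

The part $B$ of $E(K)$ in the lower ball is standard, with hyperelliptic involution $\tau_-$.
In $S=\partial B/V$, let $f$ be the shadow, let $m$ be the image of the meridians of $K$ at its two minima, and let $d$ be the image of a meridian of the upper tunnel.
Name the black points $u_0,u_1,u_2$ so that
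\[
\partial m=\{u_0,u_1\}, \qquad \partial f=\{u_0,u_2\}.
\]
Then $m \cap f=\{u_0\}$, and $d$ is disjoint from $m$ and joins $u_2$ to a white point.
The exterior $E(K)$ is obtained from $B$ by attaching a 2-handle along the preimage of $d$.

Collapsing $d$ to a point turns $S$ into the pillowcase $\Pi=\partial E(K)/V$.
We normalize slopes on $\Pi$ so that the slope $\theta$ lifts to the slope $2\theta$ on $\partial E(K)$.
Thus $m$ has slope $1/0$.
Disjoint arcs in $\Pi$ have the same slope, and arcs meeting only in one endpoint have slopes at distance one.

\begin{lemma}\label{LemSpan}
Let $g$ be an arc from $u_0$ to $u_2$ that meets $d$ only at $u_2$, and let $\theta$ be its slope in $\Pi$.
If some arc $j_0$ from $u_1$ to a white point is disjoint from $f \cup g$, then $2\theta$ is a toroidal slope of $K$.
\end{lemma}

\begin{proof}
Let $j$ be the arc disjoint from $g \cup d$.
Let $J_0$, $J$ and $G_1 \cup G_2$ be the preimages of $j_0$, $j$ and $g$ in $\partial B$.
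All four curves are non-separating.
So $J_0 \cup G_1 \cup G_2$ cuts $\partial B$ into two pairs of pants, each bounded by all three curves, and the same holds for $J \cup G_1 \cup G_2$.
Since $J_0$ bounds a disk in $B$, the curves $G_1$ and $G_2$ cobound an annulus properly embedded in $B$.
Attach it to a pair of pants bounded by $J \cup G_1 \cup G_2$ and push the result into $B$.
We get a once-punctured torus or Klein bottle with boundary $J$.
The curve $J$ lies on $\partial E(K)$ with slope $2\theta$, so Lemma~\ref{LemBW}(3) applies.
\end{proof}

Let $C \subset S$ be a disk neighborhood of $m$ with geodesic boundary, and let $Q$ be the complementary disk.
It has three marked points, and is the quotient by $V$ of the four-holed bridge sphere.
The arcs in $Q$ are therefore the vertices of the Farey graph of that sphere.
Two of them are adjacent when they meet only in one endpoint.

A \emph{piece} of an arc of $S$ is a component of its intersection with $Q$.
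A piece is an entire arc, or a \emph{ray} from $\partial Q$ to a marked point, or a \emph{returning} piece that cuts one marked point off from the other two.
The \emph{direction} of a piece is the piece itself in the first case, and otherwise is the unique arc in $Q$ disjoint from it.
Disjoint pieces have equal or adjacent directions.

The shadow $f$ has a single piece, a ray, whose direction $c$ is the slope of the lower tangle.
The arc $d$ is the slope of the upper tangle.
Since $K$ is neither trivial nor a torus knot, $c$ and $d$ are at distance at least three in the Farey graph.
Consequently:
\begin{equation}\label{eqChain}
\textit{No piece is disjoint both from $f$ and from a piece of direction $d$.}
\end{equation}

A \emph{symmetric splitting} is a $V$-invariant Heegaard splitting $W_1 \cup W_2$ into standard handlebodies.
Let $e_1,e_2$ be the two shadows.
A \emph{marking} of $W_1$ is a pair of disjoint arcs $(d,m)$ such that
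\begin{itemize}
\item $d$ joins a black point to a white point and is disjoint from $e_1$, and
\item $m$ has black ends and meets $e_2$ only in one endpoint.
\end{itemize}
The preimage of $d$ bounds a non-separating disk in $W_1$.
The \emph{knot} of the marking is the core of the solid torus obtained by cutting $W_1$ along this disk.
Markings of $W_2$ are defined in the same way.

If $p$ is odd, then $K(r)$ has a symmetric splitting in which $W_2=B$ and $W_1$ is a neighborhood of $\gamma$ and the upper tunnel.
To see that $W_1$ is standard, cut it along the two meridian disks of $N(\gamma)$ that contain arcs of $\Fix(\tau_-)$.
The arcs $(d,m)$ above form a marking with knot $\gamma$.
The lower tunnel gives a second such splitting, with hyperelliptic involution $\tau_+$.

Conversely, given any marking of $W_1$, the path $m \cup e_2$ is unique up to homeomorphism of $S$, so we can identify $(W_2,e_2,m)$ with $(B,f,m)$.
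The exterior of the knot of the marking then becomes a two-bridge knot exterior, presented exactly as above.
The shadow $e_1$ joins $u_0$ to $u_1$, and represents the filling slope in $\Pi$.

\begin{lemma}\label{LemMarkings}
In a symmetric splitting of a manifold other than $S^3$, let $(d,m)$ be a marking of $W_1$ whose knot $\gamma$ has hyperbolic exterior.
\begin{enumerate}
\item Every marking of $W_1$ has knot $\gamma$.
\item If $W_2$ has a marking, then the meridian of $\gamma$ is at distance one from a toroidal slope of the exterior of $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Make the identification above.
We have $e_1 \ne m$ because the manifold is not $S^3$.
So $e_1$ has pieces, and they are parallel returning pieces of direction $d$.
Let $Q_0$ be the component of $Q \setminus e_1$ containing $d$.
It meets $\partial Q$ in one interval.

Suppose that an arc $g$ has interior disjoint from $e_1$ and has no piece of direction $d$.
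Then its pieces lie in $Q_0$.
We claim that $g \cap C$ contains no chord, that is, no component with both ends on $\partial C$.
A chord separates $u_0$ from $u_1$ in $C$.
Together with an interval of $Q_0 \cap \partial Q$, it would enclose one endpoint of $e_1$, and then $e_1$ could not leave $C$.
This proves the claim.

(1) Let $(d',m')$ be a marking of $W_1$.
Then $d'$ ends at $u_2$, and $m'$ joins $u_0$ to $u_1$.
If $m'=m$, then $d' \subset Q$.
If $m' \neq m$, then $m'$ has a piece, which is disjoint from $f$ and $d'$.
By \eqref{eqChain} no piece of $d'$ has direction $d$, so $d'$ has no chord, and again $d' \subset Q$.
As $d'$ misses the pieces of $e_1$, we get $d'=d$.

(2) Let $(d',m')$ be a marking of $W_2$.
Then $d'$ misses $f$ and joins $u_1$ to a white point.
The arc $m'$ joins $u_0$ to $u_2$ and meets $e_1$ only at $u_0$.
Now $d'$ has a piece, which is disjoint from $f$ and $m'$.
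By \eqref{eqChain} and the claim, $m'$ has no chord, and its only piece is a ray in $Q_0$.
So $m'$ meets $d$ only at $u_2$, and meets $m$ only at $u_0$.
It therefore has an integer slope $\theta$ in $\Pi$, and $2\theta$ is toroidal by Lemma~\ref{LemSpan} with $j_0=d'$.
The arc $e_1$ has the same endpoints as $m$, so its slope is $p/2q$ with $p$ odd, where $p/q$ is the filling slope.
Since $e_1$ meets $m'$ only at $u_0$, we have $|p-2\theta q|=1$.
\end{proof}

The next lemma will produce markings.
Recall that a \emph{$(1,1)$-splitting} of a knot is a genus one Heegaard splitting such that the knot meets each solid torus in one trivial arc.

\begin{lemma}\label{LemRecover}
Suppose that $h$ lies in a Klein four-group $V'$ which acts on $K(r)$ and preserves both sides of a genus two Heegaard splitting $W_1 \cup W_2$.
Assume that $W_2$ is standard for $V'$ and that $h$ is not hyperelliptic.
Let $D \subset W_1$ be an $h$-invariant non-separating disk whose sides are interchanged by $h$.
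Assume that $\gamma$ is a core of the solid torus $U$ obtained by cutting $W_1$ along $D$.

Then, after an isotopy, $\partial D$ projects to an arc in $\partial W_2/V'$.
There is an arc disjoint from it which has black ends and meets the shadow of $W_2$ only in one endpoint.
\end{lemma}

\begin{proof}
The axis $A$ meets $W_1$ in one arc, which lies in $D$.
So $h$ acts freely on $U \setminus N(\gamma)$, with quotient a thickened torus, and $W_1/h$ is the union of $U/h$ with a neighborhood of the half-disk $D/h$.
Replace $N(\gamma)$ by $N(K)$ and take the quotient by $h$.
We obtain a $(1,1)$-splitting of the unknot $A/h$ in $S^3$, with torus $T=\partial W_2/h$.

Let $\alpha \subset T$ be a meridian of the refilled solid torus that misses the arc $\partial D/h$.
Let $\beta \subset T$ be the preimage of the shadow of $W_2$.
Bridge splittings of the unknot are standard \cite{HS}, so $\alpha$ and $\beta$ meet exactly once after an isotopy in the complement of the two branch points.
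(Equivalently, their minimal intersection number is the rank of the knot Floer homology of the unknot.)

The group $V'/h$ is generated by the elliptic involution of $T$ that interchanges the two branch points.
This involution preserves the isotopy class of every simple closed curve in the twice-punctured torus, and of every simple arc between the punctures.
So the geodesic representatives of $\alpha$, $\beta$ and $\partial D/h$ are invariant, and they project to arcs.
The image of $\alpha$ is the required arc.
Its ends are black because $\alpha$ bounds a disk missing the branch set, and hence lifts to two curves.
\end{proof}

\subsection{Thin position}

The second step is to make the dual knot level.

\begin{proposition}\label{PropLevel}
Let $p$ be odd, and put $Y=K(p/q)/h$, $k=A/h$ and $\bar\gamma=\gamma/h$.
If $T$ is the torus of any $(1,1)$-splitting of $k$ in $Y$, then $\bar\gamma$ can be isotoped into $T$ in the complement of $k$.
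\end{proposition}

\begin{proof}
Suppose not.
The level spheres of $K$ give a sweepout $\psi \colon X \to [0,1]$ of the exterior $X=E(K)/h$ of $\bar\gamma$.
For $0<t<1$, the level $R_t=\psi^{-1}(t)$ is an annulus with two marked points $R_t \cap k$.
Its boundary circles are meridians of $K/h$, which we call \emph{inner} and \emph{outer}.
Each of $\psi^{-1}(0)$ and $\psi^{-1}(1)$ is a meridian circle with an arc attached.

\medskip\noindent
\emph{Step 1. A surface without trivial arcs.}

Sweep out $Y$ by tori $T_s$ parallel to $T$, each meeting $k$ twice.
Put $\bar\gamma$ in thin position for this sweepout, using only isotopies in $Y \setminus k$.
Choose consecutive critical levels of $\bar\gamma$ with a minimum on the lower one and a maximum on the upper one.
Take $s_-<s_+$ between them and close to them.
For $s \in [s_-,s_+]$ let $F_s=T_s \cap X$.
Its boundary consists of $\ell$ curves of slope $p/2q$, where $\ell \geq 2$ is even.
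We may assume that $\partial F_s$ is transverse to all the meridian circles above.
It meets each of them in $N=2q\ell$ points, and $N$ is a multiple of $4$.

Call $t$ \emph{regular} for $s$ if $F_s$ and $R_t$ are transverse and their intersection misses $k$.
An arc of $F_s \cap R_t$ is \emph{trivial} if it cuts off from $R_t$ a disk without marked points.
Extend an innermost such disk radially into $N(\bar\gamma)$.
The result misses $k$, and is bounded by an arc in $T_s$ and an arc of $\bar\gamma$ on one side of $T_s$.
We call it an \emph{upper} or \emph{lower} disk according to that side.
Its interior misses $\bar\gamma$, but may meet $T_s$ in circles.

For fixed $s$, an upper disk and a lower disk are disjoint away from $\bar\gamma \cap T_s$, whether or not they come from the same $t$.
Isotoping $\bar\gamma$ across both would reduce its width or move it into $T_s$, as in \cite[Section 4]{Gabai87}.
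So the set of $s$ having an upper disk for some regular $t$ is disjoint from the set of $s$ having a lower disk.
Both sets are open.
After an isotopy of $\psi$ near $\partial X$, the small disk below the maximum and the small disk above the minimum each meet $X$ in a level of $\psi$.
The two sets then contain $s_+$ and $s_-$ respectively.

Perturb $\psi$ so that the family $\psi|F_s$ is generic.
Choose $s$ in neither set, and put $F=F_s$.
Then $F \cap R_t$ has no trivial arc for any regular $t$.
By genericity, $F$ meets $\psi^{-1}(\{0,1\})$ in a finite set, and the two points of $F \cap k$ are not critical for $\psi|F$.
Also, the critical points and the points of $F \cap k$ lie on distinct levels, except that one level may contain two of them.

Call the curve system $F \cap R_t$ at a regular level a \emph{state}.
Passing a critical point or a point of $F \cap k$ changes the state by an isotopy or by one \emph{move}.
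A move is the birth or death of a small circle, a band surgery, or a push of one curve across a marked point.
The \emph{regions} of a state are the components of the complement of its arcs, circles being ignored.
Each move takes place in one region.

Label the points of $\partial F$ on the top circle cyclically by $\mathbb{Z}/N$, and carry the labels along $\partial F$ to the inner and outer circles of each $R_t$.
For $t$ near $1$, the arcs of the state join the inner point $i$ to the outer point $i$.
For $t$ near $0$, they join the inner point $i$ to the outer point $i+\rho_0$, for some $\rho_0 \in \mathbb{Z}/N$.
The components of $\partial F$ correspond to the orbits of $i \mapsto i+\rho_0$.
Hence
\begin{equation}\label{eqOffset}
\gcd(\rho_0,N)=\ell; \quad \text{so } \rho_0 \neq 0, \text{ and } \rho_0=2 \text{ if } N=4.
\end{equation}

\medskip\noindent
\emph{Step 2. A single move.}

An arc of a state is \emph{spanning} if it joins the inner circle to the outer one, and is a \emph{loop} otherwise.
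The endpoints cut $\partial R_t$ into \emph{gaps}, which we label by half-integers modulo $N$.
There are as many inner loops as outer loops.
If there are loops but no trivial arcs, then the inner loops are nested around one marked point and the outer loops around the other.
The innermost loop of each nest cuts off a single gap, the \emph{center} of the nest.
We denote the centers by $c_{\rm in}$ and $c_{\rm out}$.
Any loop of a nest determines its center.

Say that a state without trivial arcs is \emph{aligned with offset $\rho$} if each spanning arc joins an inner point $i$ to the outer point $i+\rho$ and, when there are loops, $c_{\rm out}=c_{\rm in}+\rho$.
If there is a spanning arc, the first condition implies the second.
We claim that if one move takes an aligned state to a state without trivial arcs, then the new state is aligned with the same offset.

Suppose first that the move is not a band joining two different arcs.
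Then it changes at most one arc, and does not change which endpoints are paired.
This proves the claim when there is a spanning arc.
When there is none, each nest has $N/2 \geq 2$ loops, so it keeps a loop and hence its center.

Now suppose that a band joins two different arcs across a region $\Omega$.
There are four possibilities.
\begin{itemize}
\item $\Omega$ is a rectangle without marked points. Then trivial arcs appear.
\item There are no loops, and $\Omega$ is a rectangle containing a marked point. Two spanning arcs become loops, and the other $N-2$ keep their offset.
\item There are both loops and spanning arcs, and $\Omega$ is the octagon bounded by two spanning arcs and the two outermost loops.
A band between an adjacent loop and spanning arc creates a trivial arc.
A band between the two spanning arcs adds a loop to each nest.
A band between the two loops turns them into spanning arcs of offset $\rho$.
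\item There are no spanning arcs, and $\Omega$ is the annulus between the two outermost loops. These become spanning arcs of offset $c_{\rm out}-c_{\rm in}=\rho$.
\end{itemize}
The claim holds in each case.

\medskip\noindent
\emph{Step 3. Two simultaneous moves.}

Apply Step 2 downwards from $t=1$ and upwards from $t=0$.
By \eqref{eqOffset}, there must be a level with two simultaneous moves.
They have disjoint supports, and take an aligned state $P$ of offset $0$ to an aligned state $P'$ of offset $\rho_0$.
By Step 2 again, the first move on its own creates a trivial arc.
The second move must involve that arc, so it involves at most one other.
Thus $P$ and $P'$ have at least $N-3$ arcs in common.

Since the offsets differ, the common arcs include no spanning arc, and do not include both an inner and an outer loop.
So we may assume that they are all inner loops.
Then $N-3 \leq N/2$, which gives $N=4$.
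The two states have the same inner center, and their outer nests surround the same marked point $z$.
By \eqref{eqOffset}, their outer centers are $c_{\rm out}$ and $c_{\rm out}+2$.

Let $\Omega_1$ and $\Omega_2$ be the regions of $P$ containing the outer gaps $c_{\rm out}$ and $c_{\rm out}+2$.
A region of $P$ in which no move takes place lies in a single region of $P'$.
The disk $\Omega_1$ contains $z$, whereas in $P'$ the region of $z$ meets only the gap $c_{\rm out}+2$.
So one move takes place in $\Omega_1$.
The region $\Omega_2$ is a rectangle or an annulus containing an inner gap, whereas in $P'$ the region of the gap $c_{\rm out}+2$ contains no other gap.
So the other move takes place in $\Omega_2$.

The loop bounding $\Omega_1$ is not adjacent to $\Omega_2$, so only the move in $\Omega_1$ affects it.
It therefore keeps its endpoints and stays in a neighborhood of the disk $\Omega_1$.
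Thus $P'$ has a loop that cuts off the single gap $c_{\rm out}$.
This is impossible, since the outer center of $P'$ is $c_{\rm out}+2$.
\end{proof}

\subsection{Isometries}

When $p$ is even, the dual knot can be recognized inside $\Fix(h)=A \cup \gamma$.

\begin{lemma}\label{LemAxis}
Let $p$ be even. In $K(r)/h$, the exterior of $\gamma/h$ is a solid torus and the exterior of $A/h$ is not.
\end{lemma}

\begin{proof}
The first exterior is that of the unknot $K/h$.
The second is obtained by nontrivial surgery on $K/h$ in the solid torus $E(A/h)$, where $K/h$ has odd winding number $w$.
Suppose that it is a solid torus.
By Gabai's theorem \cite{Gabai89}, $K/h$ is then a $0$- or $1$-bridge braid.
Up to mirror image, it is the closure of $(\sigma_b \cdots \sigma_1)(\sigma_{w-1} \cdots \sigma_1)^t$ with $t \in \mathbb{Z}$, where $b=0$ or $0<b<w-1$.
After cancellation this is a positive or negative word of length congruent to $\pm b$ modulo $w-1$.
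Such a braid closes to the unknot only if its length is $w-1$, so $b=0$.
Then $K$ lies on a torus parallel to $\partial N(A)$, contradicting the hyperbolicity of $K$.
\end{proof}

Now let $M \cong K(r) \cong K'(r')$ be hyperbolic, and let $G$ be its finite group of orientation-preserving isometries.
We use primes for objects associated with $(K',r')$.
A smooth finite group action on $M$ is conjugate to an isometric one \cite{DL}.
So we may choose the identifications of $K(r)$ and $K'(r')$ with $M$ so that $V$ and $V'$ are subgroups of $G$.
Note that $|p|=|p'|$.

\begin{proposition}\label{PropRigid}
If $(K,r)$ is not special and $h \in V'$, then $\gamma$ is isotopic to $\gamma'$.
\end{proposition}

\begin{proof}
Case 1. $p$ is odd.

\medskip
The two tunnels of $K'$ give symmetric splittings for $V'$ with different hyperelliptic involutions.
Choose one of them, $W_1 \cup_\Sigma W_2$, for which $h$ is not hyperelliptic.
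One of its handlebodies has a marking with knot $\gamma'$.
The torus $\Sigma/h$ gives a $(1,1)$-splitting of $A/h$.
By Proposition~\ref{PropLevel}, after an $h$-equivariant isotopy we may assume that $\gamma \subset \Sigma$.

The part of $\Sigma$ in the exterior $E(K)$ of $\gamma$ has boundary slope at distance one from $r$.
Since $(K,r)$ is not special, Lemma~\ref{LemBW} shows that $\gamma$ is non-separating in $\Sigma$ and that this twice-punctured torus is compressible.
So $\gamma$ misses a non-separating disk in one of the handlebodies, which we name $W_1$.
The curve $\gamma$ is a longitude of the solid torus obtained by cutting along that disk.
Indeed, otherwise $\gamma$ would be trivial or a cable, whereas its exterior is hyperbolic.

Push $\gamma$ equivariantly into $W_1$.
Then $W_1 \setminus N(\gamma)$ is a compression body, and it has a unique non-separating disk $D$ up to isotopy.
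By the equivariant Dehn lemma \cite{MY}, we may take $D$ to be $h$-invariant.
Let $U$ be $W_1$ cut along $D$.
If $h$ preserved the sides of $D$, it would have fixed points on $\partial U$, and so would act by $-1$ on $H_1(U)$.
But $h$ preserves the orientation of $\gamma$.
So $h$ interchanges the sides of $D$, and Lemma~\ref{LemRecover} gives disjoint arcs $d$ and $m$, where $d$ is the image of $\partial D$.

One end of $d$ is the white point coming from $h$.
The other is black, because $\partial D$ is non-separating.
A meridian disk of $U/h$ missing $D/h$ is a meridian disk of $W_1/h$ missing the branch arc, so $d$ is disjoint from the shadow of $W_1$.
Thus $(d,m)$ is a marking of $W_1$ with knot $\gamma$.
As $(K,r)$ is not special, $W_2$ has no marking, by Lemma~\ref{LemMarkings}(2).
So $\gamma'$ is the knot of a marking of $W_1$, and Lemma~\ref{LemMarkings}(1) completes this case.

\bigskip\noindent
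Case 2. $p$ is even.

\medskip
If $h=h'$, then $A \cup \gamma=A' \cup \gamma'$, and $\gamma=\gamma'$ by Lemma~\ref{LemAxis}.
We suppose that $h \ne h'$ and derive a contradiction.
Turning $K'$ upside down if necessary, assume that $h=\tau'_+$.
In this case $B,f,m,d,Q,\Pi$ denote the objects of Section 2.1 for $K'$.

Let $W_1$ be the handlebody complementary to $B$, a neighborhood of $\gamma'$ and the upper tunnel.
Since $h'$ is a rotation about $\gamma'$, the solid torus $N(\gamma')$ has two $V'$-invariant meridian disks, each containing one arc of $\Fix(h)$.
The ends of the tunnel are interchanged by $h'$, so they are the ends of one of these arcs.
That arc and the tunnel form a component $\delta$ of $\Fix(h)$.
Let $D$ be the other invariant meridian disk.
Its sides are interchanged by $h$, and $\delta$ is a core of $W_1$ cut along $D$.
Hence $\delta/h$ is a core of a genus one Heegaard splitting of $M/h$.
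By Lemma~\ref{LemAxis}, $\delta=\gamma$.

The image $e$ of $\partial D$ is an arc from a white point to a black point.
It is disjoint from $d$, and has slope $r'/2$ in $\Pi$.
Lemma~\ref{LemRecover} gives an arc $m^*$ with black ends which misses $e$ and meets $f$ only in one endpoint.
Since $e$ does not end at $u_2$, the arc $m^*$ does, and so $m^*$ joins $u_1$ to $u_2$.

The arc $e$ has a ray, of direction $d$.
A returning piece of $m^*$ would miss this ray and $f$, contrary to \eqref{eqChain}.
So the only piece of $m^*$ is a ray, and $f \cup m \cup m^*$ is an embedded triangle.
Since $m^*$ misses the ray of $e$, it meets $d$ only at $u_2$.
Its slope in $\Pi$ is that of $e$, namely $r'/2$.

Each side of the triangle contains one white point.
Otherwise the rays of $f$ and $m^*$ would have the same direction $c$, which would then be adjacent or equal to $d$.
Push the path $m \cup m^*$ off $u_1$ to either side.
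This gives two arcs from $u_0$ to $u_2$, each meeting $d$ only at $u_2$, with slopes $r'/2-1$ and $r'/2+1$ in $\Pi$.
Each satisfies the hypothesis of Lemma~\ref{LemSpan}: take for $j_0$ an arc from $u_1$ to the white point on the opposite side.
So $r'-2$ and $r'+2$ are toroidal slopes of $K'$.
By Lemma~\ref{LemBW}(2), $M$ is not hyperbolic, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropHyp}]
Let $g$ belong to the normalizer $N_G(V)$.
Apply Proposition~\ref{PropRigid} to the given identification of $K(r)$ with $M$ and its composition with $g$.
We find that $g(\gamma)$ is isotopic to $\gamma$.
So the class of $g$ in $\mathrm{Out}(\pi_1M)$ comes from an orientation-preserving symmetry of $E(K)$.

These symmetries form a dihedral group in which $h$ is central, and $G$ injects into $\mathrm{Out}(\pi_1M)$.
Therefore $N_G(V)$ embeds in a dihedral group in which $h$ is central.
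A Klein four-subgroup of a dihedral group is its own centralizer.
Hence $C_G(V)=V$, and $h$ is central in $N_G(V)$.

Let $\mathcal S$ be a Sylow $2$-subgroup of $G$ containing $V$.
After composing the identification of $K'(r')$ with an isometry, we may assume that $V' \subset \mathcal S$.
We claim that $h \in V'$.
This is clear if $\mathcal S=V$.
Otherwise $N_{\mathcal S}(V)$ is larger than $V$, and its center is $\langle h \rangle$.
The center of $\mathcal S$ is nontrivial and lies in $C_G(V)=V$, so it too is $\langle h \rangle$.
A $2$-group with a self-centralizing Klein four-subgroup is dihedral or semidihedral \cite{Suzuki}, and so contains no $(\mathbb{Z}/2)^3$.
Since $h$ centralizes $V'$, the claim follows.

By Proposition~\ref{PropRigid}, $\gamma$ is isotopic to $\gamma'$.
So there is an orientation-preserving homeomorphism $E(K) \to E(K')$ taking $r$ to $r'$.
It preserves meridians \cite{GL}, and therefore $(K,r)=(K',r')$.
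\end{proof}

\section{Double twist knots}

We next classify the manifolds $M(x;a,n)$, whether or not they are hyperbolic.
For $x$ even they are homology spheres.
For $x$ odd their first homology has order $|4an-1| \geq 3$.
The two cases can therefore be treated separately.

\subsection{Finite type invariants}

The manifold $M(2b;a,n)$ is the result of $(-1/a,-1/b,-1/n)$-surgery on the Borromean rings.

\begin{proposition}\label{PropEven}
The oriented manifold $M(2b;a,n)$ determines the unordered triple $\{a,b,n\}$ of nonzero integers.
\end{proposition}

\begin{proof}
We compute the Ohtsuki series $J$ of this manifold to order three.
Put $\{j\}=e^{jt/2}-e^{-jt/2}$.
Habiro's formula \cite[Section 14]{Habiro} reads
\[
J=\sum_{l \geq 0} (-1)^l\, \omega_{a,l}\,\omega_{b,l}\,\omega_{n,l}\, \frac{\{2l+1\}\{2l\}\cdots\{l+1\}}{\{1\}} .
\]
Here the $\omega_{j,l}$ are the Laurent polynomials in $e^{t/2}$ determined by
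\[
e^{jk(k+1)t}=\sum_{l=0}^{k} \omega_{j,l} \prod_{i=1}^{l} \frac{\{k+i\}\{k+1-i\}}{\{i\}} \qquad (k \geq 0).
\]
Taking $k=0,1,2,3$, we find $\omega_{j,0}=1$ and
\begin{align*}
\omega_{j,1} &= \frac{e^{2jt}-1}{\{2\}} = j e^{jt}\Bigl(1+\frac{j^2-1}{6}\,t^2+O(t^4)\Bigr),\\
\omega_{j,2} &= \frac{e^{6jt}-1-(e^t+1+e^{-t})(e^{2jt}-1)}{\{3\}\{4\}} = j^2+\Bigl(\frac83 j^3-\frac16 j\Bigr)t+O(t^2),\\
\omega_{j,3} &= j^3+O(t).
\end{align*}
For $l=1,2,3$, the fraction in the formula for $J$ is $6t+3t^3+O(t^5)$, $60t^2+O(t^4)$ and $840t^3+O(t^5)$ respectively.
The terms with $l \geq 4$ are $O(t^4)$.
If $s_1,s_2,s_3$ are the elementary symmetric functions of $a,b,n$, then
\begin{multline*}
J=1-6s_3\,t+(60s_3^2-6s_1s_3)\,t^2\\
+(-840s_3^3+160s_1s_3^2-4s_1^2s_3-8s_2s_3)\,t^3+O(t^4).
\end{multline*}
Since $s_3 \neq 0$, the three coefficients determine $s_3$, $s_1$ and $s_2$ in turn.
\end{proof}

\subsection{Casson--Walker invariant}

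For odd $x$ we also treat the toroidal slope.

\begin{proposition}\label{PropOdd}
Let $x,x'$ be odd, with $|x|,|x'| \geq 3$.
\begin{enumerate}
\item If $M(x;a,n) \cong M(x';a',n')$, then $x=x'$ and $\{a,n\}=\{a',n'\}$.
\item If $K[x,2a](4a) \cong K[x',2a'](4a')$, then $x=x'$ and $a=a'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\lambda$ be the Casson--Walker invariant, normalized to agree with Casson's invariant on homology spheres.
Let $a_2$ be the coefficient of $z^2$ in the Conway polynomial, and let $O$ be the unknot.
We use the surgery formula \cite{BL} and Rustamov's formula \cite{Rustamov}:
\begin{gather}
\lambda(K(p/q))=\lambda(O(p/q))+\frac qp\, a_2(K), \label{eqBL}\\
|H_1(Y)|\,\lambda(Y)=\chi(HF_{\rm red}(Y))-\frac12\sum_{\mathfrak s} d(Y,\mathfrak s). \label{eqRustamov}
\end{gather}

For $a>0$, the knot $K=K[x,2a]$ has the even continued fraction $[x-1,-2,\dots,-2]$, with $2a-1$ entries $-2$.
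The associated Seifert matrix shows that $a_2(K)$ is an affine function of $x$, and that the signature of $K$ depends on $x$ only through its sign.
The same holds for $a<0$, by taking mirror images.
Since $K[\pm1,2a]=T(2,2a\mp1)$, we obtain
\[
a_2(K)=\frac{a(a-x)}{2}.
\]

Let $r=p/q$ be $4a-1/n$ or $4a$, and put $K_0=K[\sgn x,2a]$.
The correction terms of a given surgery on an alternating knot depend only on the signature \cite{OS03}, \cite[Proposition 1.6]{NW}.
So $K(r)$ and $K_0(r)$ have the same correction terms.
Moreover, $K_0(r)$ is an L-space, because $r$ has the sign of $a$ and $|r| \geq 4|a|-1$.
Subtracting \eqref{eqRustamov} for the two manifolds and using \eqref{eqBL} gives
\begin{equation}\label{eqChi}
\chi(HF_{\rm red}(K(r)))=\frac{q|a|(\sgn x-x)}{2}.
\end{equation}
Note that $x-\sgn x$ determines $x$ when $|x| \geq 3$.

(1) The order $|4an-1|$ of the first homology determines the product $P=an$.
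Then \eqref{eqChi} gives $x=x'$.
The lens space $O(4a-1/n)$ is surgery on the Hopf link with framings $4a$ and $n$, and the usual formula for Dedekind sums gives
\[
\lambda(O(4a-1/n))=\frac{\sgn a+\sgn n}{8}-\frac{P(4a+n)}{6(4P-1)}.
\]
Hence, by \eqref{eqBL},
\[
\lambda(M(x;a,n))=\frac{\sgn a+\sgn n}{8}-\frac{P(a+n+3x)}{6(4P-1)}.
\]
If $\sgn a+\sgn n=\sgn a'+\sgn n'$, then $a+n=a'+n'$ and we are done.
Otherwise we may assume that $a,n>0$ and $a',n'<0$, and then
\[
P(a+n-a'-n')=12P-3.
\]
So $P$ is $1$ or $3$, and the equation reads $4=9$ or $24=33$.
This is impossible.

(2) Homology gives $a'=\pm a$, and then \eqref{eqChi} gives $x=x'$.
By \eqref{eqBL},
\[
\lambda(K[x,2a](4a))=-\frac{x}{8}-\frac{2a^2-6|a|+1}{48a}.
\]
The last term is nonzero and changes sign with $a$, so $a'=a$.
\end{proof}

Propositions~\ref{PropEven} and \ref{PropOdd}(1) prove Theorem~\ref{ThmMain} for two special pairs, as long as neither has $x=\pm1$.
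In the even case, if the slopes $-1/n$ and $-1/n'$ agree, then so do the knots.
If they do not, the symmetry $K[2b,2a]=K[2a,2b]$ lets us assume that $n'=a$, and the pairs are related by \eqref{eqExchange}.

\section{Exceptional surgeries}

We can now complete the proofs of both theorems.
By \cite{Moser}, the manifold $T(2,u)(p/q)$ is Seifert fibered over $S^2$ with fibers of orders $2$, $|u|$ and $|2uq-p|$, unless the last number is $0$.
In that case it is a connected sum of lens spaces.

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Sufficiency is \eqref{eqExchange}.
For necessity, let $M=K(r) \cong K'(r')$ with $K$ hyperbolic.
If $M$ is hyperbolic, then so is $K'$.
By Proposition~\ref{PropHyp}, either the two pairs are equal or both are special, and Section 3 deals with the latter case.
If $M$ is not hyperbolic, then Lemma~\ref{LemBW} leaves three cases.

\bigskip\noindent
Case 1. $K=K[2a,2b]$ and $r=0$.

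\medskip
Then $r'=0$, and $K'$ has the Alexander polynomial of $K$.
So $K'$ has genus one, and $K'=K[2a',2b']$ with $a'b'=ab$.
We may assume that $|a| \geq |b|$.
If $|a|=1$, both knots are the figure-eight knot, so assume that $|a| \geq 2$.

The manifold $M$ is $(0,-1/a,-1/b)$-surgery on the Borromean rings.
It is the union of two Seifert fibered spaces over annuli, with one fiber of order $|a|$ and one of order $|b|$ respectively.
On each of the two common tori, the two fibers meet once.
If $|b|=1$, the second piece is a thickened torus, across which the fibers at the two ends of the first piece meet once.
So the JSJ decomposition determines $\{|a|,|b|\}$, and $K'$ is $K$ or its mirror image.

If $a=-b$, these are the same knot.
Otherwise, it is enough to show that $M$ has no orientation-reversing homeomorphism.
If $a=b$, this follows from the nonzero signature of $K$, which is an invariant of the oriented $0$-surgery.
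If $|a|>|b|$, such a homeomorphism would preserve the first piece.
It would negate the Euler number of that piece, taken relative to the adjacent fibers.
That number is congruent to $\pm 1/a$ modulo $1$, so it is nonzero, a contradiction.

\bigskip\noindent
Case 2. $K=K[x,2a]$ with $x$ odd and $r=4a$.

\medskip
Here $M$ is a toroidal rational homology sphere, so $K'$ is not a torus knot.
By Lemma~\ref{LemBW}(1), the pair $(K',r')$ has the same form as $(K,r)$.
Proposition~\ref{PropOdd}(2) gives $(K,r)=(K',r')$.

\bigskip\noindent
Case 3. Up to mirror image, $K=K[2n,-2]$ with $n \neq 0,-1$, and $r=j \in \{1,2,3\}$.

\medskip
For $j=1,2,3$, the manifold $M$ is Seifert fibered over $S^2$ with fibers of orders
\[
(2,3,|6n+1|), \qquad (2,4,|4n+1|), \qquad (3,3,|3n+1|)
\]
respectively; see the fillings of the Whitehead link in \cite{MP}.
The base orbifold is hyperbolic, so the fibration is unique.
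The pair $(K,1)$ is special, and so is $(K,3)$, because $K=K[2n+1,2]$.

Suppose that $K'$ is hyperbolic.
If $j=1$ or $3$, then $(K',r')$ is special too, and Section 3 applies.
If $j=2$, then $(K',r')$ is $(K[2n',-2],2)$ or its mirror image, and $|4n+1|=|4n'+1|$ gives $n=n'$.
The mirror image is excluded because $M$ has nonzero Euler number.

Suppose that $K'=T(2,u)$ and $r'=\pm j/q'$.
The orders of the fibers are then $2$, $|u|$ and $|2uq'\mp j|$.
For $j=3$ this is impossible, since $|3n+1| \geq 4$.
For $j=2$ we would have $|u|=|4n+1| \geq 5$, and the third order would be at least $8$ rather than $4$.
For $j=1$ the third order is at least $5$, so $|u|=3$.
Then $K'$ is $K[2,2]$ or $K[-2,-2]$, both pairs are special with $x$ even, and Section 3 applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmInjective}]
The two slopes in \eqref{eqExchange} are equal only if $a=n$, and then the two knots are equal.
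By Theorem~\ref{ThmMain}, it remains to consider $K=T(2,u)$ and $K'=T(2,u')$.
If $r=0$, the Alexander polynomial and the signature give $u=u'$.
If $r \neq 0$, then \eqref{eqBL} and $a_2(T(2,u))=(u^2-1)/8$ give $u'=\pm u$.
If $u'=-u$, Moser's description gives $|2uq-p|=|2uq+p|$, which is impossible for $p \neq 0$.
\end{proof}

\end{document}
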